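\documentclass[11pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]

\newcommand{\prob}{\mathbb{P}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{Convergence rates for empirical barycenters:\\ one union bound and one chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the rates of convergence obtained by Ahidar-Coutrix, Le Gouic and Paris for empirical generalised barycenters under a variance inequality. The only result we import is Hoeffding's inequality for real random variables. We use nets that grow in radius while their mesh shrinks, so that a point is approximated with an error proportional to its own excess risk. One telescoping sum then excludes all bad points at once. No symmetrisation, concentration inequality for suprema, fixed point lemma or peeling is needed. Both the doubling and the polynomial entropy cases are recovered in full, with explicit constants.
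\end{abstract}

\section{Introduction}

Let $P$ be a Borel probability measure on a metric space $(M,d)$ and let $F:M\times M\to\R$. A generalised barycenter of $P$, and its empirical version built on an i.i.d.\ sample $Y_1,\dots,Y_n$ from $P$, are points
\begin{equation}\label{eq:def}
x^*\in\underset{x\in M}{\arg\min}\int_M F(x,y)\dd P(y)
\quad\text{and}\quad
x_n\in\underset{x\in M}{\arg\min}\ \frac1n\sum_{i=1}^nF(x,Y_i).
\end{equation}
The choice $F=d^2$ gives the Fr\'echet mean \cite{Fr48}. The quality of a point $x$ is measured by its excess risk
\[
R(x):=\int_M\big(F(x,y)-F(x^*,y)\big)\dd P(y).
\]

The main result of Ahidar-Coutrix, Le Gouic and Paris \cite[Theorem 2.1]{ALP20} concerns a functional that is $\alpha$-H\"older in its first argument and obeys a variance inequality $d(x,x^*)^2\le K_3R(x)^\beta$. It states that, on a space of dimension $D$ in the sense of covering numbers, $R(x_n)$ is at most of order $(\max\{D,t\}/n)^{1/(2-\alpha\beta)}$ with probability at least $1-2e^{-t}$. A companion result \cite[Theorem 2.5]{ALP20} covers spaces of polynomial metric entropy. For squared distances and other structured problems, dimension-free rates have since been proved under different hypotheses \cite{LPRS23,Es24}.

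The proofs we know for bounds of this type have two stages. One first controls the supremum of an empirical process over each sublevel set of $R$, and then combines these controls. In \cite{ALP20}, the first stage rests on symmetrisation, Dudley's entropy bound \cite{Du67} and Bousquet's form of Talagrand's inequality \cite{Bo02}, and the second on a fixed point lemma drawn from \cite{Ko11}. A lighter route, classical for minimum contrast estimators \cite{BM93,vdG00}, applies a chaining inequality on each of a sequence of shells and adds up the probabilities. This is known as peeling. It is used for Fr\'echet means by Sch\"otz \cite{Sc19}, and for Euclidean parameters in the recent paper \cite{ZEI26}; see \cite{vdL26} for a current survey of localisation. A union bound over a single net is more elementary, but loses a logarithmic factor in the rate, as in \cite{LZZJY18}.

Our purpose is to show that the second stage can be removed, at no cost to the first. Given a metric $\rho$ and a radius $r>0$, let $S_k$ consist of $x^*$ and a $2^{-k}r$-net of the ball of radius $2^kr$ around $x^*$. Then every $x\in M$, whether or not it lies in that ball, satisfies
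\begin{equation}\label{eq:idea}
\rho(x,S_k)\le 2^{-k}\max\left\{r,\frac{\rho(x,x^*)^2}{r}\right\}.
\end{equation}
The variance inequality bounds the square on the right in terms of $R(x)$. A chain through the sets $S_k$ therefore bounds the empirical process at $x$ by a multiple of $R(x)$, as soon as $R(x)$ is above the target level. When this multiple is less than one, $x$ cannot be an empirical minimiser.

Section \ref{sec:rates} states a general criterion and the two rates that follow from it. Section \ref{sec:vi} recalls how the variance inequality arises from extendable geodesics. All proofs are in Section \ref{sec:proofs}.

\section{Rates of convergence}\label{sec:rates}

Paragraph \ref{sub:setup} lists the assumptions and paragraph \ref{sub:crit} gives the criterion. The results of \cite{ALP20} are stated in paragraphs \ref{sub:doubling} and \ref{sub:poly}, and paragraph \ref{sub:earlier} compares the argument with earlier ones.

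\subsection{Setup}\label{sub:setup}

Throughout, $F(x,\cdot)$ is $P$-integrable for every $x$, and the minimisers in \eqref{eq:def} are assumed to exist. We keep the labels of \cite{ALP20} for the two hypotheses on $F$. In them, $K_2,K_3>0$ and $\alpha,\beta\in(0,1]$.
\begin{enumerate}[label=(A\arabic*),start=2,leftmargin=*]
\item\label{A2} $|F(x,y)-F(x',y)|\le K_2\,d(x,x')^\alpha$ for all $x,x',y\in M$.
\item\label{A3} (Variance inequality) $d(x,x^*)^2\le K_3\,R(x)^\beta$ for all $x\in M$.
\end{enumerate}
Assumption (A1) of \cite{ALP20}, that $F$ is bounded, will not be used. It is convenient to set
\[
\rho:=K_2\,d^\alpha,\qquad K:=K_2^2K_3^\alpha,\qquad\theta:=\alpha\beta\le1.
\]
Since $\alpha\le1$, $\rho$ is a metric, and the two hypotheses become
\begin{equation}\label{eq:hyp}
|F(x,y)-F(x',y)|\le\rho(x,x')\quad\text{and}\quad\rho(x,x^*)^2\le K\,R(x)^\theta .
\end{equation}

We write $B(x,r)$ and $B_\rho(x,r)$ for the open balls of $d$ and $\rho$. An $\e$-net of $E\subset M$ is a finite subset of $M$ such that the open balls of radius $\e$ around its points cover $E$. The least size of such a net is denoted $N(E,d,\e)$ or $N(E,\rho,\e)$, according to the metric. Each probability bound below refers to one event on which the conclusion holds for all empirical minimisers, so the measurability of $x_n$ plays no role.

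\subsection{A general criterion}\label{sub:crit}

\begin{thm}\label{thm:crit}
Suppose \ref{A2} and \ref{A3}. Fix $n\ge1$ and $t,\delta>0$, and put
\[
r:=\sqrt{K\delta^\theta},\qquad H_k:=\log N\big(B_\rho(x^*,2^kr),\rho,2^{-k}r\big).
\]
If, for some integer $m\ge0$,
\begin{equation}\label{eq:crit}
2^{1-m}r+\frac{6r}{\sqrt n}\sum_{k=1}^m2^{-k}\sqrt{t+k+H_k}<\delta,
\end{equation}
then $R(x_n)<\delta$ with probability at least $1-e^{-t}$.
\end{thm}

The next two theorems are obtained by inserting a bound on $H_k$ into \eqref{eq:crit}.

\subsection{Doubling condition}\label{sub:doubling}

\begin{enumerate}[label=(B1),leftmargin=*]
\item\label{B1} For some $C,D>0$, we have $N(B(x^*,u),d,\e)\le(Cu/\e)^D$ whenever $0<\e\le u$.
\end{enumerate}
Only balls centred at $x^*$ are involved. Taking $\e=u$ shows that $C\ge1$.

\begin{thm}\label{thm:doubling}
Suppose \ref{A2}, \ref{A3} and \ref{B1}, and let $c:=\log(16^{1/\alpha}C)$. For all $n\ge1$ and $t>0$, with probability at least $1-e^{-t}$,
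\begin{equation}\label{eq:doubling}
R(x_n)\le\left(\frac{36K(t+3+cD)}{n}\right)^{\frac1{2-\alpha\beta}}.
\end{equation}
In particular, with $A=(36K(6+c))^{1/(2-\alpha\beta)}$ and with probability at least $1-2e^{-t}$,
\begin{equation}\label{eq:doubling2}
K_3^{-\frac1\beta}d(x_n,x^*)^{\frac2\beta}\le R(x_n)\le A\max\left\{\left(\frac Dn\right)^{\frac1{2-\alpha\beta}},\left(\frac tn\right)^{\frac1{2-\alpha\beta}}\right\}.
\end{equation}
\end{thm}

Statement \eqref{eq:doubling2} is Theorem 2.1 of \cite{ALP20}. The constant $A$ depends on neither $n$, $t$ nor $D$. It involves $\log C$ where the original one involves $C^\alpha$.

\subsection{Polynomial metric entropy}\label{sub:poly}

\begin{enumerate}[label=(B2),leftmargin=*]
\item\label{B2} For some $C,D>0$, we have $\log N(M,d,\e)\le(C/\e)^D$ for every $\e>0$.
\end{enumerate}

\begin{thm}\label{thm:poly}
Suppose \ref{A2}, \ref{A3} and \ref{B2}. There is an explicit constant $A$, independent of $n$ and $t$, such that for all $n\ge1$ and $t>0$, with probability at least $1-2e^{-t}$,
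\[
K_3^{-\frac1\beta}d(x_n,x^*)^{\frac2\beta}\le R(x_n)\le A\max\left\{v_n,\left(\frac tn\right)^{\frac1{2-\alpha\beta}}\right\},
\qquad
v_n:=\begin{cases}
n^{-\frac2{4-(2\alpha-D)\beta}}&\text{if }D<2\alpha,\\
(\log n)/\sqrt n&\text{if }D=2\alpha,\\
n^{-\frac\alpha D}&\text{if }D>2\alpha.
\end{cases}
\]
\end{thm}

This is Theorem 2.5 of \cite{ALP20}. The constants are given in paragraph \ref{pf:poly}.

\subsection{On earlier proofs}\label{sub:earlier}

Our argument is a chaining argument, and its mechanics are old. The telescoping sum is due to Kolmogorov and Dudley \cite{Du67}. A single event controlling all links is the usual starting point of generic chaining \cite{Ta14}, and bounds that depend on the endpoint of the chain appear in \cite{AB07}. Comparing the empirical process at $x$ with the size of $x$ is the idea behind ratio-type inequalities \cite{GK06} and penalised suprema \cite{GS09}. Pointwise envelopes in the same spirit are derived by peeling in \cite{Xu26}.

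What we have not found elsewhere is the use of the nets in \eqref{eq:idea} to localise. In a proof by peeling, each shell has its own sequence of nets and its own maximal inequality, and a second summation runs over the shells. Here one sequence of nets serves all of $M$. The whole proof of Theorem \ref{thm:crit} is thus about as long as a proof of Dudley's tail bound, which is only one ingredient of the earlier routes.

The other saving is that \ref{A2} controls increments in supremum norm. They are then subgaussian from the outset, which makes symmetrisation and Talagrand's inequality unnecessary. This is a standard observation. It also marks the limit of the argument, which does not replace those tools when only the variances of the increments are controlled.

\section{Variance inequalities}\label{sec:vi}

Let $F=d^2$. Assumption \ref{A3} holds with $K_3=\beta=1$ in complete geodesic spaces of non-positive curvature \cite{St03}. A geodesic space has non-negative curvature when
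\begin{equation}\label{eq:nnc}
d(x,\gamma(s))^2\ge(1-s)\,d(x,\gamma(0))^2+s\,d(x,\gamma(1))^2-s(1-s)\,d(\gamma(0),\gamma(1))^2
\end{equation}
for every point $x$, every constant speed shortest path $\gamma:[0,1]\to M$ and every $s\in[0,1]$. In that setting, \ref{A3} is provided by the following result.

\begin{thm}[Theorem 3.3 in \cite{ALP20}]\label{thm:ext}
Let $M$ have non-negative curvature, let $P$ have a finite second moment and a barycenter $x^*$, and let $\lambda>0$. Suppose that a measurable map $e_\lambda:M\to M$ has the following two properties.
\begin{itemize}
\item[$(1)$] For $P$-almost every $y$, some constant speed shortest path $\gamma:[0,1]\to M$ from $x^*$ to $e_\lambda(y)$ satisfies $\gamma(1/(1+\lambda))=y$.
\item[$(2)$] The image of $P$ under $e_\lambda$ also has $x^*$ as a barycenter.
\end{itemize}
Then \ref{A3} holds with $K_3=(1+\lambda)/\lambda$ and $\beta=1$.
\end{thm}

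The original proof passes through tangent cones, but \eqref{eq:nnc} can be applied directly in $M$. We claim no novelty for this shortcut, which to our recollection appears in \cite{CNR25}. We include it so that the path from geometry to rates is complete. If, in addition, $M$ has finite diameter $\Delta$ and satisfies \ref{B1}, then \ref{A2} holds with $K_2=2\Delta$ and $\alpha=1$, and \eqref{eq:doubling} gives
\[
d(x_n,x^*)^2\le144\,\Delta^2\left(\frac{1+\lambda}{\lambda}\right)^2\frac{t+3+D\log(16C)}{n}
\]
with probability at least $1-e^{-t}$.

\section{Proofs}\label{sec:proofs}

We use Hoeffding's inequality \cite[Theorem 2]{Ho63}: if $W_1,\dots,W_n$ are i.i.d.\ with values in $[-h,h]$, then for every $\tau>0$,
\begin{equation}\label{eq:hoef}
\prob\Big(\esp W_1-\frac1n\sum_{i=1}^nW_i>\tau h\Big)\le e^{-n\tau^2/2}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:crit}}

Define
\[
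Z(x):=R(x)-\frac1n\sum_{i=1}^n\big(F(x,Y_i)-F(x^*,Y_i)\big).
\]
Then $Z(x^*)=0$ and $Z(x_n)\ge R(x_n)$, and \eqref{eq:hyp} gives $|Z(x)-Z(x')|\le2\rho(x,x')$. It suffices to show that, with probability at least $1-e^{-t}$, every $x$ with $R(x)\ge\delta$ satisfies $Z(x)<R(x)$.

\medskip\noindent\emph{The union bound.}
Let $S_0=\{x^*\}$. For $1\le k\le m$, let $S_k$ consist of $x^*$ and a smallest $2^{-k}r$-net of $B_\rho(x^*,2^kr)$ for the metric $\rho$. As $H_k$ is non-decreasing in $k$, the set $S_{k-1}\times S_k$ has at most $4e^{2H_k}$ elements. Put $\tau_k:=2\sqrt{(t+k+H_k)/n}$ and apply \eqref{eq:hoef} to $W_i=F(v,Y_i)-F(u,Y_i)$, with $h=\rho(u,v)$. The inequalities
\begin{equation}\label{eq:event}
Z(v)-Z(u)\le\tau_k\,\rho(u,v),\qquad1\le k\le m,\quad(u,v)\in S_{k-1}\times S_k,
\end{equation}
then all hold, except on an event of probability at most
\[
\sum_{k=1}^m4e^{2H_k}e^{-2(t+k+H_k)}\le\frac{4e^{-2t}}{e^2-1}\le e^{-t}.
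\]

\noindent\emph{The chain.}
Assume \eqref{eq:event}, and let $x$ satisfy $R(x)=L\delta$ with $L\ge1$. By \eqref{eq:hyp}, $\rho(x,x^*)^2\le L^\theta r^2\le Lr^2$. For each $0\le k\le m$, there is $u_k\in S_k$ with
\[
\rho(x,u_k)\le2^{-k}Lr.
\]
Indeed, if $\rho(x,x^*)<2^kr$, then a point of $S_k$ lies within $2^{-k}r$ of $x$. Otherwise $u_k=x^*$ works, because $\rho(x,x^*)\le\rho(x,x^*)^2/(2^kr)\le2^{-k}Lr$.

Now $u_0=x^*$ and $\rho(u_{k-1},u_k)\le3\cdot2^{-k}Lr$. By \eqref{eq:event} and then \eqref{eq:crit},
\[
Z(x)=Z(x)-Z(u_m)+\sum_{k=1}^m\big(Z(u_k)-Z(u_{k-1})\big)
\le L\Big(2^{1-m}r+3r\sum_{k=1}^m2^{-k}\tau_k\Big)<L\delta=R(x).
\]
This proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm:doubling}}

The weights $2^{-k}$, $k\ge1$, form a probability distribution with mean $2$. Jensen's inequality therefore gives
\begin{equation}\label{eq:jensen}
\sum_{k\ge1}2^{-k}\sqrt{s_0+s_1k}\le\sqrt{s_0+2s_1}\qquad(s_0,s_1\ge0).
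\end{equation}
Let $s:=t+3+cD$ and $\delta:=(36Ks/n)^{1/(2-\theta)}$, so that $6r\sqrt{s/n}=\delta$. The two radii in the definition of $H_k$ have ratio $4^k$ for $\rho$, hence $4^{k/\alpha}$ for $d$. So \ref{B1} gives $H_k\le D\log(4^{k/\alpha}C)$, which is affine in $k$. By \eqref{eq:jensen},
\[
\frac{6r}{\sqrt n}\sum_{k\ge1}2^{-k}\sqrt{t+k+H_k}\le6r\sqrt{\frac{t+2+cD}{n}}<\delta .
\]
Thus \eqref{eq:crit} holds for large $m$, and \eqref{eq:doubling} follows.

In \eqref{eq:doubling2}, the first inequality is \ref{A3}. For the second, we may assume $t>\log2$, since otherwise $1-2e^{-t}\le0$. Then $t+3\le6t$, so $s\le(6+c)\max\{D,t\}$.\qed

\subsection{Proof of Theorem \ref{thm:poly}}\label{pf:poly}

Set $p:=D/(2\alpha)$, $a:=K_2C^\alpha$ and
\[
w_n:=\begin{cases}
(b^2/n)^{\frac1{2-\theta(1-p)}}&\text{if }p<1,\text{ where }b:=13\,a^pK^{(1-p)/2}/(2^{1-p}-1),\\[2pt]
a\,(32+6\log_2n)/\sqrt n&\text{if }p=1,\\[2pt]
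20\,a\,n^{-1/(2p)}/(1-2^{1-p})&\text{if }p>1.
\end{cases}
\]
We check \eqref{eq:crit} for
\[
\delta:=\max\Big\{w_n,\big(144K(t+2)/n\big)^{\frac1{2-\theta}}\Big\}.
\]
Write $\e_k:=2^{-k}r$, so that \ref{B2} gives $\sqrt{H_k}\le(a/\e_k)^p$. By subadditivity of the square root and \eqref{eq:jensen}, the left side of \eqref{eq:crit} is at most
\[
6r\sqrt{\frac{t+2}{n}}+T_m,\qquad\text{where}\quad T_m:=2\e_m+\frac6{\sqrt n}\sum_{k=1}^m\e_k\sqrt{H_k}.
\]
The first term is at most $\delta/2$ by the choice of $\delta$. It remains to find $m$ with $T_m<\delta/2$.

\medskip\noindent\emph{Case $p<1$.} Summing a geometric series and using $\delta\ge w_n$, we get
\[
\limsup_{m\to\infty}T_m\le\frac{6a^pr^{1-p}}{(2^{1-p}-1)\sqrt n}=\frac6{13}\cdot\frac{b\,\delta^{\theta(1-p)/2}}{\sqrt n}\le\frac{6\delta}{13}.
\]
Any large $m$ will do.

\medskip\noindent\emph{Case $p\ge1$.} Let $\eta:=an^{-1/(2p)}$, and let $m\ge0$ be the number of indices $k\ge1$ with $\e_k\ge\eta$. Then $\e_m<2\eta$ and, for $1\le k\le m$,
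\[
\frac{\e_k\sqrt{H_k}}{\sqrt n}\le\eta\Big(\frac\eta{\e_k}\Big)^{p-1}\le\eta\,2^{-(m-k)(p-1)}.
\]
If $p>1$, this gives $T_m<4\eta+6\eta/(1-2^{1-p})\le w_n/2$.

If $p=1$, each of these terms is at most $\eta$. Those with $\e_k\ge2a$ vanish, since $H_k\le1/4<\log2$ forces the covering number to be $1$. At most $2+\frac12\log_2n$ of the $\e_k$ lie in $[\eta,2a)=[\eta,2\eta\sqrt n)$. Hence $T_m<\eta\,(16+3\log_2n)=w_n/2$.

\medskip
Theorem \ref{thm:crit} now yields $R(x_n)<\delta$ with probability at least $1-e^{-t}$. To reach the stated form, assume as before that $t>\log2$, so that $t+2\le4t$. For $p\ne1$, the ratio $A_0:=w_n/v_n$ does not depend on $n$. For $p=1$, take $A_0:=55a$. Then $w_n\le A_0v_n$ for $n\ge2$, and $w_1=32a\le A_0t^{1/(2-\theta)}$. The theorem follows with $A=\max\{A_0,(576K)^{1/(2-\theta)}\}$, its first inequality being \ref{A3}.\qed

\subsection{Proof of Theorem \ref{thm:ext}}

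Let $s:=1/(1+\lambda)$, take $y$ as in $(1)$, and write $z=e_\lambda(y)$. Since $d(x^*,y)=s\,d(x^*,z)$, subtracting $d(x^*,y)^2$ from both sides of \eqref{eq:nnc} gives, for every $x\in M$,
\[
d(x,y)^2-d(x^*,y)^2\ge(1-s)\,d(x,x^*)^2+s\,\big(d(x,z)^2-d(x^*,z)^2\big).
\]
Integrate with respect to $P$. All terms are integrable, and the last one has a non-negative integral by $(2)$. Hence $R(x)\ge\frac{\lambda}{1+\lambda}\,d(x,x^*)^2$.\qed

\end{document}
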